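\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\tO}{\tilde{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}

\title{Vertex Cut Oracles Below $2^f$ Query Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An \emph{$f$-vertex cut oracle} for an undirected graph $G$ with $n$ vertices and $m$ edges receives a set $F$ of at most $f$ vertices and decides whether $G-F$ is disconnected. For $f=O(\log n)$, Jiang, Parter and Petruschka gave an oracle with $\tO(n)$ space and $\tO(2^f)$ query time. Later oracles retain the factor $2^f$. We reduce it in two ways, and prove a limit on further reductions.
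\begin{itemize}
\item \textbf{Near-Linear Space:} For every $f=\Theta(\log n)$ there is a deterministic oracle with $\tO(n)$ space, $O(m)+\tO(n^{1+\eps})$ preprocessing time, and query time $\min\{2^f,n\}^{1-\Omega(1)}$. This is a polynomial speedup with the same space and preprocessing time.
\item \textbf{Space--Time Trade-off:} For every $f=O(\log n)$ and constant $K>1$, space $n^K2^{O(f)}$ suffices for query time $\tO((\beta(K)+\eps)^f)$, where $\beta(K)=1+(K-1)^{K-1}/K^K$.
\item \textbf{Lower Bound:} For $\omega(1)\le f\le o(\log n)$, the base $\beta(K)$ is optimal among structures whose memory is addressed by subsets of the query. In particular, such structures cannot beat the base $2$ in this range with almost-linear space.
\end{itemize}
The first result uses an entropy argument to split any set family into near-product families. These are then shrunk by a two-families inequality, and the space saved is traded for query time.
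\end{abstract}

\section{Introduction}

Connectivity under vertex failures can be queried in two ways. One can ask whether two given vertices remain connected, or whether the whole graph does. The first question is well understood: the oracle of Long and Wang~\cite{LW24} answers it for $f$ failures in $\tO(f^2)$ time and $\tO(fn)$ space.\footnote{$\tO(\cdot)$ hides factors polylogarithmic in $n$. Their degree may depend on the constants in the statement.} This paper is about the second.

\begin{problem}[$f$-Vertex Cut Oracle]
Preprocess an undirected graph $G=(V,E)$ with $n$ vertices and $m$ edges so that, given $F\subseteq V$ with $|F|\le f$, one can decide whether $G-F$ is disconnected.
\end{problem}

Pettie and Yin~\cite{PY21} raised the problem for $f$-connected graphs, and Long and Saranurak~\cite{LS22} proved conditional lower bounds for general graphs. The first efficient oracle for general $f=O(\log n)$ is due to Jiang, Parter and Petruschka~\cite{JPP25}. It is deterministic, takes $\tO(n)$ space and $O(m)+\tO(n^{1+\eps})$ preprocessing time, and answers a query in $\tO(2^{|F|})$ time. Kosinas~\cite{Kos25} obtained query time $O((f^4+2^ff^2)\log n)$ using DFS trees. Li, Long, Pidugu, Saranurak and Wang~\cite{LLPSW26} then removed the dependence on $n$, reaching $O(f^4+2^ff^2)$.

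These oracles pay $2^f$ for going over the subsets of $F$. The alternative is to search a sparse certificate of $G$~\cite{NI92} in $\tO(n)$ time. So the best query time known in near-linear space is $\tO(\min\{2^f,n\})$.

\paragraph{Our Contribution.}
We improve this bound by a polynomial factor wherever it is polynomial in $n$, keeping the space and preprocessing time. We then find how the base of the exponent drops when more space is allowed, and show that this trade-off is exact in a natural model.

\paragraph{Oracles in Near-Linear Space.}
Our main result is the following.

\begin{theorem}[Faster $f$-Vertex Cut Oracles]\label{thm:main}
For all constants $0<c<C$ and $\eps>0$ there is $\delta>0$ such that, for $f\le C\log n$, every graph has a deterministic $f$-vertex cut oracle with:
\begin{itemize}
\item $\tO(n)$ space,
\item $\tO\big(\min\{2^{|F|},n\}^{1-\delta}\big)$ query time if $|F|\ge c\log n$, and $\tO(2^{|F|})$ otherwise, and
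\item $O(m)+\tO(n^{1+\eps})$ preprocessing time.
\end{itemize}
\end{theorem}

For example, queries of size $\frac12\log n$ are answered polynomially faster than $\sqrt n$. The exponent $\delta$ has to depend on $C$: under the Strong Exponential Time Hypothesis, no single $\delta>0$ gives query time $n^{1-\delta}$ for all $C$ with truly subquadratic preprocessing~\cite{LS22,JPP25}. Theorem~\ref{thm:main} shows that this hardness sets in only as $C\to\infty$.

\paragraph{Trading Space for Query Time.}
For $K\ge1$ define
\[
\beta(K)=1+\frac{(K-1)^{K-1}}{K^K}=1+\max_{0\le u\le1}u^{K-1}(1-u),
\]
with $0^0=1$. This function is continuous and strictly decreasing, with $\beta(1)=2$, $\beta(2)=5/4$ and $\beta(3)=31/27$.

\begin{theorem}[Trade-off]\label{thm:tradeoff}
For all constants $K>1$ and $\eps>0$, and every $f=O(\log n)$, there is a deterministic $f$-vertex cut oracle with $n^K2^{O(f)}$ space, $\tO((\beta(K)+\eps)^f)$ query time, and $O(m)+n^{K+1}2^{O(f)}$ preprocessing time.
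\end{theorem}

Take $K=1+\eps/2$ for query sizes up to a small multiple of $\log n$, and use Theorem~\ref{thm:main} for larger sizes. This beats the base $2$ on the whole range.

\begin{corollary}
For all constants $C,\eps>0$ there is $\delta>0$ such that, for $f\le C\log n$, there is a deterministic $f$-vertex cut oracle with $\tO(n^{1+\eps})$ space and $\tO((2-\delta)^{|F|})$ query time.
\end{corollary}

\paragraph{A Matching Lower Bound.}
The bottleneck of a cut query is a \emph{subset query}: given a stored family of at most $n$ sets, does $F$ contain one of them? The two problems are equivalent up to polylogarithmic factors and almost-linear preprocessing (Section~\ref{sec:reduction}).

Call a deterministic structure for subset queries \emph{set-keyed} if its memory consists of records addressed by distinct sets, and a query $F$ may only look up sets $B\subseteq F$. A lookup returns the record of $B$ or reports that it is absent. Lookups may be adaptive, records may depend on the input in any way, and computation is free. Enumeration of subsets is set-keyed, and so is the structure behind Theorem~\ref{thm:tradeoff}.

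\begin{theorem}[Lower Bound]\label{thm:lower}
For all constants $K\ge1$ and $0<\eps<1$ there is $c>0$ such that the following holds for $1/c\le f\le c\log n$. Every set-keyed structure with at most $n^K$ records of at most $n^c$ bits each makes at least $(\beta(K)-\eps)^f$ lookups in the worst case.
\end{theorem}

Ideally one would want $\tO(n)$ space and query time $(2-\delta)^f$ with $\delta$ independent of $f/\log n$. By Theorem~\ref{thm:lower}, no set-keyed structure achieves this. We do not rule it out on a general word RAM. We also leave open the right dependence of $\delta$ on $c$ in Theorem~\ref{thm:main}; ours is doubly exponentially small in $1/c$.

\paragraph{Related Work.}
Subset queries are a form of partial match, or online orthogonal vectors~\cite{CIP02}. For $w$ wildcards, the classical query time $2^w$ is due to Cole, Gottlieb and Lewenstein~\cite{CGL04}, and Afshani and Nielsen~\cite{AN16} give pointer-machine lower bounds for reporting. Over a universe of size $C\log n$, query time $n^{1-1/O(C\log C)}$ is known with space $n^{1+\eps}$, by Chan~\cite{Cha17} and, deterministically, by Gajulapalli, Golovnev, King and Saraogi~\cite{GGKS26}.

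Closest to our setting is the work of Andoni, Jiang and Weinstein~\cite{AJW25}, which allows a large universe and $C\log n$ wildcards. For large $C$, their randomized structure has space $O(n^{1.1})$ and expected query time $n^{1-1/O(C\log^2C)}$. That exponent is better than ours for large $C$, at the price of randomization and polynomially more space. The main new point of Theorem~\ref{thm:main} is the range $f<\log n$, where the bound to beat is $2^f$ rather than $n$.

\paragraph{Organization.}
Section~\ref{sec:prelim} collects notation and known tools. Section~\ref{sec:linear} proves Theorem~\ref{thm:main} and opens with an overview. Section~\ref{sec:tradeoff} proves Theorem~\ref{thm:tradeoff}, and Section~\ref{sec:lower} proves Theorem~\ref{thm:lower}.

\section{Preliminaries}\label{sec:prelim}

We use a word RAM with $\Theta(\log n)$-bit words, and identify $V$ with $[n]$. Logarithms are binary. For $U\subseteq V$, $N(U)$ is the set of vertices outside $U$ with a neighbor in $U$. Dictionaries are sorted arrays. We write $H$ for Shannon entropy, and use $\binom{f}{\le\alpha f}\le2^{h(\alpha)f}$ for $\alpha\le1/2$, where $h$ is the binary entropy function.

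\begin{theorem}[\cite{NI92}]\label{thm:ni}
In $O(m)$ time one can compute a spanning subgraph $G'$ of $G$ with at most $(f+1)n$ edges such that $G'-F$ and $G-F$ have the same components whenever $|F|\le f$.
\end{theorem}

\begin{theorem}[\cite{LW24}, for $f=O(\log n)$]\label{thm:lw}
There is a deterministic structure with $\tO(n)$ space and $O(m)+n^{1+o(1)}$ preprocessing time that, given $|F|\le f$ and $s,t\notin F$, decides in $\tO(1)$ time whether $s$ and $t$ are connected in $G-F$.
\end{theorem}

An instance of the \emph{subset problem} is a family $\cS$ of at most $n$ subsets of $[n]$, each of size at most $f$, called \emph{members}. A \emph{subset structure} decides whether a query $F$ with $|F|\le f$ contains a member. For $f=O(\log n)$ there are two trivial solutions in $\tO(|\cS|)$ space. \emph{Enumeration} looks up all subsets of $F$, in $\tO(2^{|F|})$ time. \emph{Scanning} tests all members, in $\tO(|\cS|)$ time.

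For a set $A$ and a \emph{key} $P$ disjoint from $A$, the \emph{$A$-fiber of $P$} is
\[
\{S\cap A: S\in\cS,\ S\setminus A=P\}.
\]
Thus $F$ contains a member if and only if, for some $P\subseteq F\setminus A$, the set $F\cap A$ contains a set from the $A$-fiber of $P$. A \emph{product measure} $\mu$ with marginals $(p_x)$ is the law of a random set that contains each $x$ independently with probability $p_x$.

\section{Vertex Cut Oracles in Near-Linear Space}\label{sec:linear}

\subsection{Technical Overview}

\paragraph{Reduction to Subset Queries.}
The first step removes the graph. It is a variant of the DFS reduction of~\cite{Kos25,LLPSW26}, adapted to structures that only give a yes/no answer.

\begin{lemma}[Reduction]\label{lem:reduction}
Let $f=O(\log n)$. In $O(m)+n^{1+o(1)}$ time one can construct $\tO(1)$ instances of the subset problem and an auxiliary structure of size $\tO(n)$. A cut query $F$ is then answered in $\tO(1)$ time, plus at most one subset query $F$ to each instance.
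\end{lemma}

It remains to beat each of the two trivial solutions.

\begin{proposition}[Beating Enumeration]\label{prop:enum}
For all constants $0<c<C$ and $\eps>0$ there is $\delta>0$ such that, for $c\log n\le f\le C\log n$, subset queries of size exactly $f$ can be answered deterministically in $\tO(2^{(1-\delta)f})$ time, with $\tO(n)$ space and $\tO(n^{1+\eps})$ preprocessing time.
\end{proposition}

\begin{proposition}[Beating Scanning]\label{prop:scan}
For all constants $C,\eps>0$ there is $\delta>0$ such that, for $f\le C\log n$, subset queries can be answered deterministically in $\tO(n^{1-\delta})$ time, with $\tO(n)$ space and $\tO(n^{1+\eps})$ preprocessing time.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For each instance of Lemma~\ref{lem:reduction}, store a dictionary for enumeration and the structure of Proposition~\ref{prop:scan}. For every query size between $c\log n$ and $f$, also store the structure of Proposition~\ref{prop:enum} on the members of at most that size. Given $F$, use the available structure with the smallest time bound.
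\end{proof}

The core of the proof is Proposition~\ref{prop:enum}.

\paragraph{Warm-up: Dense Families.}
Suppose the universe has only $O(f)$ elements. Cut it into groups of size $\eta f$ for a small constant $\eta$. Some group $Z$ holds $\Omega(f)$ elements of $F$. If we have prepared for every possible value of $F\cap Z$, then only the subsets of $F\setminus Z$ need to be enumerated. This saves a factor $2^{\Omega(f)}$ in time but costs a factor $2^{\eta f}$ in space.

To pay for it, we delete members that never affect the answer to a large query. Each survivor is then the only survivor inside some large query. By an inequality of Bollob\'as type~\cite{Bol65,Tuz87}, the survivors form an exponentially small fraction of all sets of their size. This is the principle behind representative families~\cite{FLPS16}. If the family was dense, it has shrunk by the factor we need. The same argument works when the family is dense with respect to any product measure.

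\paragraph{General Families.}
Define the \emph{rate} of a family as $(\log|\cS|)/f$. We split the universe into two parts by a greedy entropy rule. If the two parts of a random member share much information, then the fibers have lower rate, and we recurse on them. If they share little, the greedy rule guarantees that the fibers are close to product measures, and the warm-up applies. This resembles correlation rounding~\cite{RT12}, where conditioning makes variables nearly independent. The rate starts at $1/c$ and drops by a constant in each step. Below rate $1/2$, scanning is fast enough.

\paragraph{Roadmap.}
Section~\ref{sec:reduction} proves the reduction. Sections~\ref{sec:product} and~\ref{sec:general} build the structure with preprocessing time $2^{O(f)}$, and Section~\ref{sec:prep} lowers this to complete Proposition~\ref{prop:enum}. Section~\ref{sec:scan} proves Proposition~\ref{prop:scan}.

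\subsection{From Cut Queries to Subset Queries}\label{sec:reduction}

\begin{proof}[Proof of Lemma~\ref{lem:reduction}]
Sparsify $G$ by Theorem~\ref{thm:ni} and build the structure of Theorem~\ref{thm:lw}. Fix $f+1$ vertices as roots. For each root $r$, compute a DFS forest starting at $r$, and let $V_v$ be the set of descendants of $v$, including $v$. The set $N(V_v)$ consists of proper ancestors of $v$. Its $f+1$ shallowest vertices are found among the neighbors of $v$ and the corresponding lists of the children of $v$. So all sets $N(V_v)$ of size at most $f$ can be computed bottom-up in $\tO(n)$ time.

For each of the first $\lceil f\log n\rceil+1$ primes $p$ and each residue $a$ modulo $p$, create the instance
\[
\cS_{r,p,a}=\{N(V_v): v\ne r,\ v\equiv a\!\!\pmod p,\ |N(V_v)|\le f\}.
\]
The residues serve as a hit-and-miss family~\cite{KP21}. Given $F$, choose a root $r\notin F$. Report a cut if one of the following holds:
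\begin{enumerate}
\item[(i)] some $x\in F$ has a parent outside $F$ that is disconnected from $r$ in $G-F$;
\item[(ii)] $F$ contains a member of some $\cS_{r,p,a}$ such that no vertex of $F$ is congruent to $a$ modulo $p$.
\end{enumerate}
In case (i), $F$ is clearly a cut. In case (ii), the member is $N(V_v)$ for some $v\notin F$. Since $r\notin V_v$, the set $F$ separates $v$ from $r$.

Conversely, let $Q$ be a component of $G-F$ that avoids $r$, and let $v$ be its first vertex in DFS order. Then $Q\subseteq V_v$. If $V_v$ meets $F$, a shallowest vertex of $V_v\cap F$ has its parent in $Q$, so (i) holds. Otherwise $Q=V_v$ and $N(V_v)\subseteq F$. Each difference $v-x$ with $x\in F$ has at most $\log n$ prime divisors. Hence one of our primes divides none of them, and (ii) holds.
\end{proof}

The reverse reduction is the construction of~\cite{LS22}. Given $\cS$, join an apex vertex to all of $[n]$, and add for each member a vertex adjacent to its elements. A set $F\subseteq[n]$ is a cut exactly when it contains a member.

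\subsection{Near-Product Families}\label{sec:product}

In this subsection and the next, $O^*(\cdot)$ hides factors polynomial in $f$. We may assume that $f$ exceeds any given constant, since otherwise enumeration meets the stated bounds.

\begin{lemma}[Near-Product Families]\label{lem:product}
For every integer $\kappa\ge1$ there are constants $\eta_0,\delta_0>0$ with the following property. Let $\mu$ be a product measure, let $d\le2^{\kappa f}$, and let $\cT$ be a nonempty family of at most $d$ sets of size at most $f$. Suppose that
\[
\mu(T)\ge2^{-\kappa f}\quad\text{and}\quad\mu(T)\ge2^{-\eta_0f}/d\qquad\text{for all }T\in\cT.
\]
Then $\cT$ has a subset structure with $O^*(d)$ space and $O^*(2^{(1-\delta_0)f})$ query time. It is built in $2^{O(f)}$ time after reading the marginals of $\mu$.
\end{lemma}

\begin{proof}
Let $\theta=2^{-50\kappa}$, $\eta_0=\theta/10$ and $W=\{x:p_x\ge\theta\}$. Every $T\in\cT$ satisfies
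\[
2^{-\kappa f}\le\mu(T)\le\theta^{|T\setminus W|}(1-\theta)^{|W\setminus T|}.
\]
Since $1-\theta\le2^{-\theta}$, this gives $|T\setminus W|\le f/50$ and $|W|\le2\kappa f/\theta$. Call a set $F$, of any size, \emph{heavy} if $|F\cap W|>0.8f$.

\paragraph{Easy Cases.}
Store $W$ and a dictionary of $\cT$. Members of size at least $0.6f$ are found with $\binom f{\le0.4f}\le2^{0.98f}$ lookups. If $F$ is not heavy, we look up all its subsets with at most $f/50$ elements outside $W$. There are at most $2^{0.8f}\binom f{\le f/50}\le2^{0.95f}$ of these. It remains to handle heavy queries and members of size less than $0.6f$.

\paragraph{Shrinking the Family.}
Go through these members in any order. Delete $T$ if every heavy set of the form $T\cup Y$ with $Y\subseteq W$ contains another undeleted member. This takes $2^{O(f)}$ time. It does not change the answer to any heavy query $F$: if $T\subseteq F$, then $T\cup(F\cap W)$ is a heavy subset of $F$.

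Let $\cT'$ be the surviving family. Each $T\in\cT'$ lies in a heavy set $F_T$ that contains no other survivor. Therefore the intervals $I_T=\{R:T\subseteq R\subseteq F_T\}$ are pairwise disjoint. The set $F_T\setminus T$ has at least $0.2f$ elements of $W$, so
\[
\mu(T)=\mu(I_T)\prod_{x\in F_T\setminus T}(1-p_x)\le\mu(I_T)\,2^{-\theta f/5}.
\]
Summing over $\cT'$ gives $|\cT'|\,2^{-\eta_0f}/d\le2^{-\theta f/5}$, that is, $|\cT'|\le d\,2^{-\theta f/10}$.

\paragraph{Spending the Saved Space.}
Partition $W$ into $g=O(\kappa/\theta^2)$ groups of size at most $\theta f/10$. Store a dictionary of all triples $(Z,Y,T\setminus Z)$, where $Z$ is a group, $T\in\cT'$ and $T\cap Z\subseteq Y\subseteq Z$. There are at most $g\,2^{\theta f/10}|\cT'|\le gd$ triples.

A heavy query $F$ has at least $0.8f/g$ elements in some group $Z$. We look up $(Z,F\cap Z,P)$ for every $P\subseteq F\setminus Z$. A lookup succeeds if and only if $F$ contains a survivor, and there are at most $2^{(1-0.8/g)f}$ lookups.
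\end{proof}

\subsection{General Families}\label{sec:general}

\paragraph{Splitting the Universe.}
For a nonempty family $\cT$, let $\mu_\cT$ be the product measure with the same marginals as a uniformly random member of $\cT$. Let $(A_1,A_2)$ be a partition of $\bigcup\cS$. For $S\in\cS$ and $i\in\{1,2\}$, let $\cT$ be the $A_i$-fiber of $S\setminus A_i$, and define
\[
z_i(S)=\log|\cT|+\log\frac1{\mu_\cT(S\cap A_i)}\ \ge0.
\]
A small value of $z_i(S)$ means that the fiber is small or that $S\cap A_i$ is likely under $\mu_\cT$.

\begin{lemma}[Greedy Split]\label{lem:split}
Given a family $\cS$ of $N\ge1$ sets, one can compute in polynomial time a partition $(A_1,A_2)$ for which the average of $z_1(S)+z_2(S)$ over $S\in\cS$ is at most $2\log N$.
\end{lemma}

\begin{proof}
Let $X$ be the indicator vector of a uniformly random member, and let $X_A$ be its restriction to $A$. Start with two empty parts. Insert the elements one at a time, putting $x$ into the part $A_i$ for which the current value of $H(X_x\mid X_{A_i})$ is larger. These comparisons can be made exactly, because $N$ times such an entropy is the logarithm of a rational number with $O(N\log N)$ bits.

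Suppose $x$ joined part $i$ when the parts were $A'_1,A'_2$. For the final parts we have
\[
H(X_x\mid X_{A_{3-i}})\le H(X_x\mid X_{A'_{3-i}})\le H(X_x\mid X_{A'_i}).
\]
Summing over $x\in A_i$ and applying the chain rule gives $\sum_{x\in A_i}H(X_x\mid X_{A_{3-i}})\le H(X_{A_i})$. The left side is the average of the second term of $z_i$. The average of the first term is $H(X_{A_i}\mid X_{A_{3-i}})$. Hence the average of $z_1+z_2$ is at most
\[
H(X_{A_1})+H(X_{A_2}\mid X_{A_1})+H(X_{A_2})+H(X_{A_1}\mid X_{A_2})=2\log N.\qedhere
\]
\end{proof}

\begin{lemma}[Families of Bounded Rate]\label{lem:rate}
For every constant $\rho>0$ there is $\delta>0$ such that every family of $N\le2^{\rho f}$ sets of size at most $f$ has a subset structure with $O^*(N)$ space, $O^*(2^{(1-\delta)f})$ query time and $2^{O(f)}$ preprocessing time.
\end{lemma}

\begin{proof}
It suffices to prove the lemma for every integer $\rho^*$. Put $\kappa=2\rho^*+1$ and take $\eta_0,\delta_0$ from Lemma~\ref{lem:product}. Let $\eta=\eta_0/3$ and $\gamma=\eta/(2\kappa)$. For $\rho\le1/2$, scanning proves the lemma. We show that if $1/2<\rho\le\rho^*$ and the lemma holds for $\rho-\eta$ with exponent $\delta'$, then it holds for $\rho$ with exponent $\gamma\min\{\delta',\delta_0\}$. A constant number of such steps reaches $\rho^*$.

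\paragraph{Construction.}
We work in rounds. A round applies Lemma~\ref{lem:split} to the current family and calls a member \emph{good} if $z_1(S)+z_2(S)\le2\rho f+1$. By Markov's inequality, at least a $1/(2\rho f+1)$ fraction of the members are good. The round builds a structure that detects all good members, and then removes them. So there are $O(f^2)$ rounds.

The structure of a round stores $(A_1,A_2)$. Consider each $i$, each nonempty $A_i$-fiber $\cT$ of the current family, and each integer $f'\in[\gamma f,f]$. Put $d=|\cT|$. We store a structure for queries of size at most $f'$, as follows.
\begin{description}
\item[(Low Rate)] If $d\le2^{(\rho-\eta)f'}$, use the induction hypothesis on the sets of $\cT$ of size at most $f'$.
\item[(Near-Product)] Otherwise, use Lemma~\ref{lem:product} on the sets $T\in\cT$, if there are any, with $|T|\le f'$ and $d/\mu_\cT(T)\le2^{(2\rho+\eta)f'}$.
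\end{description}
In the second case the hypotheses of Lemma~\ref{lem:product} hold with $f'$ in place of $f$. Indeed, both $d$ and $1/\mu_\cT(T)$ are at most $2^{\kappa f'}$, and
\[
d\,\mu_\cT(T)\ge d^2\,2^{-(2\rho+\eta)f'}\ge2^{-3\eta f'}=2^{-\eta_0f'}.
\]

\paragraph{Query Algorithm.}
In each round, discard the elements of $F$ outside $A_1\cup A_2$, and let $f_1=|F\cap A_1|$ and $f_2=f-f_1$. For each $i$ with $f_i\ge\gamma f$ and each $P\subseteq F\setminus A_i$, query $F\cap A_i$ in the structure stored for the $A_i$-fiber of $P$ and $f'=f_i$. Answer yes if any of these does.

\paragraph{Correctness.}
A positive answer clearly exhibits a member inside $F$. Conversely, let $S\subseteq F$ be a member, and consider the round in which it is good. We claim that some $i$ satisfies both $f_i\ge\gamma f$ and $z_i(S)\le(2\rho+\eta)f_i$. An index with $f_i<\gamma f$ has $(2\rho+\eta)f_i<\eta f/2$, and there is at most one such index. So if the claim fails, then
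\[
z_1(S)+z_2(S)>(2\rho+\eta)f-\eta f/2\ge2\rho f+1,
\]
a contradiction. For the index $i$ of the claim, $S\cap A_i$ is included in the structure for the key $S\setminus A_i$ and $f'=f_i$, in both cases of the construction. The query therefore finds it.

\paragraph{Complexity.}
Direction $i$ costs $O^*(2^{f-f_i}\cdot2^{(1-\min\{\delta',\delta_0\})f_i})$ time, and $f_i\ge\gamma f$. This gives the query bound. In each round the fiber sizes sum to at most $2N$, so the space is $O^*(N)$. Preprocessing consists of $O^*(N)$ computations of time $2^{O(f)}$ each.
\end{proof}

\subsection{Optimizing the Preprocessing Time}\label{sec:prep}

We apply Lemma~\ref{lem:rate} only to small fibers. The fibers come from a standard splitter~\cite{NSS95} and a peeling argument.

\begin{proof}[Proof of Proposition~\ref{prop:enum}]
Let $L$ be a large constant. Take one of the first $\lceil f^2\log n\rceil$ primes $p$, and cut $\{0,\dots,p-1\}$ into $L$ intervals. Partition $[n]$ into blocks $A_1,\dots,A_L$ according to the interval containing $x\bmod p$. This gives $\tO(1)$ partitions. One of the primes is injective on any given $f$-set $F$. So some partition puts $\lfloor f/L\rfloor$ or $\lceil f/L\rceil$ elements of $F$ in every block.

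For each partition, start from $\cS$ and repeat the following step. If, for some $i$, the remaining family has a nonempty $A_i$-fiber of size at most $t=n^{1/L}$, remove the members forming that fiber. With counters and a queue this takes $\tO(n)$ time, and each pair of a direction and a key is used at most once.

The process removes every member. To see this, view members as $L$-tuples of their parts in the blocks. A nonempty family of $L$-tuples in which every nonempty axis-parallel line has more than $t$ tuples has more than $t^L=n$ tuples. This follows by induction on $L$, slicing along the last coordinate.

Let $f'=\lceil f/L\rceil$. A removed fiber has size at most $n^{1/L}\le2^{f'/c}$. Apply Lemma~\ref{lem:rate}, with $\rho=1/c$, to its sets of size at most $f'$, and let $\delta'$ be the resulting exponent. The total space is $\tO(n)$. Each fiber takes $2^{O(f')}$ time, where the hidden constant depends only on $c$. This is $O(n^\eps)$ if $L$ is large enough.

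A query picks a partition that is balanced for $F$. For each $i$ and each $P\subseteq F\setminus A_i$, it asks $F\cap A_i$ in the fiber stored for $(i,P)$, if there is one. The time is $\tO(2^{f-f/L}\cdot2^{(1-\delta')f/L})=\tO(2^{(1-\delta'/L)f})$.
\end{proof}

\subsection{Sublinear Query Time}\label{sec:scan}

To finish the range $f\ge\log n$, we count the members inside $F$ with a low-degree polynomial and correct its errors one by one. The polynomial is a probabilistic polynomial for OR in the style of~\cite{ABFR94}. Such polynomials were applied to offline orthogonal vectors in~\cite{AWY15}.

\begin{proof}[Proof of Proposition~\ref{prop:scan}]
Assume $\eps\le1/10$ and $f=\lceil C\log n\rceil$. Choose a constant $L$ such that $D=\lceil f/L\rceil$ satisfies $\binom f{\le D}\le n^\eps$ for large $n$. Call a set \emph{short} if it has at most $D$ elements.

\paragraph{Construction.}
While some short set $T$ lies in at least one and at most $\sqrt n$ remaining members, move those members to a list indexed by $T$. A query scans the lists of all short $T\subseteq F$ in $\tO(n^{1/2+\eps})$ time. Call the remaining family the \emph{core}. By double counting, at most $n^{1/2+\eps}$ short sets lie in core members.

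Cut each core member $S$, in sorted order, into $L$ consecutive short \emph{pieces} $S^1,\dots,S^L$. For each distinct piece, store the list of members in which it occurs, and the length of that list. For every tuple $(T_1,\dots,T_L)$ of total size at most $D$, store the number $M(T_1,\dots,T_L)$ of core members with $T_i\subseteq S^i$ for all $i$, provided it is nonzero. Such a tuple cuts a short subset of a core member into consecutive parts, so there are $\tO(n^{1/2+\eps})$ of them. The space is $\tO(n)$, and the construction takes $\tO(n^{1+\eps})$ time.

\paragraph{Query Algorithm.}
Let $r=\lfloor D/(2L)\rfloor=\Theta(\log n)$ and $u=1/(16L)$. Let $R$ contain each element outside $F$ independently with probability $u$. Call a piece $P$ \emph{bad} if $|P\setminus F|>r$ and $|P\cap R|\notin[1,r]$. This has probability at most
\[
(1-u)^r+\binom D{r+1}u^{r+1}\le2^{-ur}+(e/8)^{r+1}\le2\cdot2^{-ur}.
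\]
By the method of conditional expectations we find a set $R$ for which the lists of bad pieces have total length at most $2Ln2^{-ur}=n^{1-\Omega(1)}$. Fixing one element affects only the pieces that contain it, so this takes $\tO(n^{1/2+\eps})$ time.

Define $q(z)=\prod_{j=1}^r(1-z/j)$ and $g(P)=q(|P\setminus F|)\,q(|P\cap R|)$. If $P$ is not bad, then $g(P)=1$ when $P\subseteq F$ and $g(P)=0$ otherwise. As $g$ has degree at most $2r$ in the indicator vector of $P$, we can write $g(P)=\sum_{T\subseteq P,\,|T|\le2r}\hat g(T)$. Each coefficient $\hat g(T)$ is computed by M\"obius inversion in $\tO(2^{2r})\le\tO(n^\eps)$ time. Since $2rL\le D$,
\[
\sum_{S\text{ in the core}}\ \prod_{i=1}^Lg(S^i)=\sum_{|T_1|,\dots,|T_L|\le2r}M(T_1,\dots,T_L)\prod_{i=1}^L\hat g(T_i).
\]
We evaluate the right side from the stored tuples in $\tO(n^{1/2+2\eps})$ time, using integers of $O(\log n)$ bits. We then list the members that have a bad piece, none of which lies in $F$, and subtract their terms. The result is exactly the number of core members inside $F$.
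\end{proof}

\section{The Space--Time Trade-off}\label{sec:tradeoff}

In this section we prove Theorem~\ref{thm:tradeoff}. By Lemma~\ref{lem:reduction}, it suffices to treat subset queries.

The idea is to assign description lengths to sets, and to store the answer for every set $B$ whose length is at most about $K\log n$. A member uses only about $\log n$ of this budget. The rest lets $B$ absorb further elements of $F$, so one lookup can settle many candidate members. Describing parts of the query by means of the stored data also appears in~\cite{AJW25}. Our lengths come from multiplicative weights.

Fix a rational $K>1$ and a small constant $\gamma$ with $1/\gamma$ an integer, and write $\beta=\beta(K)$. We obtain space $\tO(n^{K+3\gamma}2^{O(f)})$ and query time $\tO(\beta^f2^{(K+3)\gamma f})$. The theorem follows by lowering $K$ slightly, taking $\gamma$ small, and using the continuity of $\beta$.

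\paragraph{Construction.}
For $x>\max B$ write $Bx=B\cup\{x\}$, and let $B_{<x}$ denote the elements of $B$ smaller than $x$. For each set $B$ we define masses $M_B(S)$ on the members, starting from $M_\emptyset(S)=1$. Let $p(x\mid B)$ be the fraction of the total mass $M_B$ carried by members with $\min(S\setminus B)=x$. Put $w(x\mid B)=\lceil\log(1/p(x\mid B))\rceil$, which may be infinite. The masses $M_{Bx}$ are obtained from $M_B$ by multiplying the masses of those members by $2^{w(x\mid B)}$. This at most triples the total mass. Define
\[
\ell(B)=\sum_{x\in B}w(x\mid B_{<x}),\qquad D=\lceil\log n\rceil+2f,\qquad\Lambda=\lfloor(K+3\gamma)D\rfloor.
\]
If $S\subseteq B$ is a member and $|B|\le f$, then $M_B(S)\le n3^f$. Its mass was multiplied once for each of its elements, so
\begin{equation}\label{eq:member}
\sum_{x\in S}w(x\mid B_{<x})\le D.
\end{equation}

We store every $B$ with $|B|\le f$ and $\ell(B)\le\Lambda$. Its record holds $\ell(B)$ and a bit telling whether $B$ contains a member. Since $\sum_x2^{-w(x\mid B)}\le1$, induction gives $\sum_{|B|=j}2^{-\ell(B)}\le1$ for each $j$. Hence there are at most $(f+1)2^\Lambda$ records. They are generated by depth-first search in $\tO(n)$ time each.

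A single lookup reveals the truncated length $\hat\ell(B)=\min\{\ell(B),\Lambda+1\}$. Let $\hat w(x\mid B)=\hat\ell(Bx)-\hat\ell(B)$. Then $0\le\hat w\le w$, so \eqref{eq:member} also holds for $\hat w$.

\paragraph{Covering One Block.}
Let $L=2/\gamma^5$. Round $f$ up to a multiple of $L$ from the outset, and put $s=f/L$. Cut the sorted query into consecutive blocks $F_1,\dots,F_L$ of size at most $s$. Suppose a set $B\subseteq F_1\cup\dots\cup F_{j-1}$ has been chosen. For $\sigma\subseteq b\subseteq F_j$, define the \emph{surplus}
\[
X(\sigma,b)=K\sum_{x\in\sigma}\hat w(x\mid B\cup b_{<x})-\sum_{x\in b}\hat w(x\mid B\cup b_{<x}).
\]
Here $\sigma$ stands for the part of a member in this block, and $b$ for the elements we add to $B$. All surpluses lie in a fixed set $\cX$ of $O(\Lambda)$ rational numbers. Let $\Gamma=2(s+1)|\cX|=\tO(1)$.

\begin{lemma}[Block Cover]\label{lem:block}
Given $B$, $j$ and a rational $\alpha\ge0$, one can compute in $\tO(8^s)$ time lists $\cC_X$, for $X\in\cX$, of subsets of $F_j$ such that:
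\begin{enumerate}
\item for every $\sigma\subseteq F_j$ there are $X$ and $b\in\cC_X$ with $\sigma\subseteq b$ and $X(\sigma,b)=X$;
\item $|\cC_X|\le\min\{2^s,\ \Gamma\beta^s2^{\alpha X}\}$ for every $X$.
\end{enumerate}
\end{lemma}

\begin{proof}
Draw $b$ at random by scanning $F_j$ in order. At element $x$, let $u=2^{-\alpha\hat w(x\mid B\cup b_{<x})}$ and include $x$ with probability $u^{K-1}/\beta$. For fixed $\sigma$, the variable $\mathbf 1[\sigma\subseteq b]\,2^{\alpha X(\sigma,b)}$ is a product of one factor per element. Given the past, the factor of $x\in\sigma$ has expectation $(u^{K-1}/\beta)\,u^{-(K-1)}=1/\beta$. The factor of $x\notin\sigma$ has expectation
\[
1-\frac{u^{K-1}(1-u)}\beta\ge1-\frac{\beta-1}\beta=\frac1\beta.
\]
So the product has expectation at least $\beta^{-s}$.

Say that $(b,X)$ \emph{covers} $\sigma$ if $\sigma\subseteq b$ and $X(\sigma,b)=X$. Let $\Sigma$ be any nonempty collection of subsets of $F_j$. By averaging, some pair $(b,X)$ covers at least $|\Sigma|\beta^{-s}2^{-\alpha X}/|\cX|$ sets of $\Sigma$.

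Now proceed greedily, starting with all subsets in $\Sigma$. Choose the pair that maximizes $2^{\lceil\alpha X\rceil}$ times the number of sets it covers. Add $b$ to $\cC_X$ and remove the covered sets from $\Sigma$. This removes at least a fraction $\phi_X=\beta^{-s}2^{-\alpha X}/(2|\cX|)$ of $\Sigma$. A value $X$ that is chosen at all has $\phi_X\le1$, and is chosen at most $1+s/\phi_X\le(s+1)/\phi_X$ times. There are at most $2^s$ iterations, each taking $\tO(4^s)$ time.
\end{proof}

\paragraph{Query Algorithm.}
If $s<\log\Gamma$, then $f=O(\log\log n)$ and we use enumeration. So assume $s\ge\log\Gamma$.

We adjust $\alpha$ from block to block, as in online gradient descent~\cite{Zin03}, so that the total surplus never becomes very negative. Let $\tau=1/(\gamma L)$. For a sequence $(X_1,\dots,X_L)\in\cX^L$ define
\[
\xi_j=\min\{X_j/D,\tau\},\qquad y_j=\xi_1+\dots+\xi_j,\qquad a_j=\gamma+\frac{\max\{0,-y_{j-1}\}}{\gamma^2}.
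\]
For each of the $\tO(1)$ sequences with $y_j\le K$ for all $j$, run the following search. Start with $B=\emptyset$. In step $j$, for each current set $B$, apply Lemma~\ref{lem:block} with $\alpha=a_jf/D$ and replace $B$ by the sets $B\cup b$ with $b\in\cC_{X_j}$. After step $L$, look up all current sets. Answer yes if one of them is stored and contains a member.

\paragraph{Query Time.}
Every list used in step $j$ has size at most $\Gamma\beta^s2^{fa_j\xi_j}$. If $X_j/D\le\tau$, this is the second bound of Lemma~\ref{lem:block}. Otherwise it follows from $2^s=2^{f\gamma\tau}\le2^{fa_j\tau}$. If some list in step $j$ is nonempty, then $1\le2^{2s+fa_j\xi_j}$, and so $|\xi_j|\le2\tau$.

Let $\Phi(y)=\max\{0,-y\}^2/(2\gamma^2)-\gamma y$. Its derivative is $\gamma^{-2}$-Lipschitz and equals $-a_j$ at $y_{j-1}$. Therefore
\[
a_j\xi_j\le\Phi(y_{j-1})-\Phi(y_j)+\frac{\xi_j^2}{2\gamma^2}.
\]
As long as the search has not died out, the last terms sum to at most $2L\tau^2/\gamma^2=\gamma$. So the number of current sets after step $j$ is at most
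\begin{equation}\label{eq:count}
\Gamma^L\,\beta^f\,2^{f(\gamma-\Phi(y_j))}.
\end{equation}
Since $-\Phi(y_j)\le\gamma K$ and $8^s\le2^{2\gamma f}$, the query time is $\tO(\beta^f2^{(K+3)\gamma f})$.

\paragraph{Correctness.}
All sets looked up lie inside $F$, so a positive answer is correct. Suppose a member $S$ lies in $F$. Apply item 1 of Lemma~\ref{lem:block} successively to $\sigma=S\cap F_1,\dots,S\cap F_L$, with $\alpha$ chosen by the rule above. This produces a sequence $(X_1,\dots,X_L)$ and a final set $B\supseteq S$. By \eqref{eq:member}, each prefix sum of the $X_j$ is at most $KD$. So the algorithm tries this sequence and reaches $B$.

The quantity \eqref{eq:count} is then at least $1$ for $j=L$. Using $\Gamma^L\le2^f$ and $\beta\le2$, we get $\Phi(y_L)\le3$, and hence $y_L\ge-3\gamma$. Finally,
\[
\hat\ell(B)=K\sum_{x\in S}\hat w(x\mid B_{<x})-\sum_jX_j\le KD-Dy_L\le(K+3\gamma)D.
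\]
As $\hat\ell(B)$ is an integer, it is at most $\Lambda$. Thus $B$ is stored and the algorithm answers yes. This proves Theorem~\ref{thm:tradeoff}.

\section{Lower Bound for Set-Keyed Structures}\label{sec:lower}

We now prove Theorem~\ref{thm:lower}. The hard instance is a random family of $k$-sets. A random query will rarely contain a stored key with many more than $Kk$ elements. A fast algorithm must therefore rule out many $k$-sets without reading any key that nearly contains them. The remaining keys are too few to hold that much information. This counting step is in the spirit of lower bounds for simultaneous messages~\cite{BGKL03}.

\paragraph{The Hard Instance.}
By monotonicity in $K$ and continuity of $\beta$, we may assume $K>1$. Let $\beta=\beta(K)$ and $\lambda=1/(\beta-1)=K^K/(K-1)^{K-1}$. Choose $k$ to maximize $\binom fk\lambda^{-k}$. These terms sum to $\beta^f$, so
\begin{equation}\label{eq:mode}
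\binom fk\lambda^{-k}\ge\frac{\beta^f}{f+1},\qquad\text{and}\qquad\Big|k-\frac f{\lambda+1}\Big|\le1.
\end{equation}
Choose $\gamma>0$ small in terms of $K$ and $\eps$, and then $c\le\gamma/2$ small in terms of $K$, $\eps$ and $\gamma$. Below, constants in $O(\cdot)$ depend only on $K$. Put
\[
j=\lceil\gamma k\rceil,\qquad M=\lfloor n^{1/k}/3\rfloor,\qquad U=kM,\qquad\pi=\frac1{2\binom fk}.
\]
Then $M\ge2^{1/c}/4$ and $\binom Uk\le n\le(6M)^k$. Also $\binom Ut=M^t2^{\pm O(f)}$ for all $t\le f$. Because $c$ is small, $M^{j/2}$ exceeds every factor $2^{O(f)}$ that appears below.

Let $\cS$ contain each $k$-subset of $[U]$ independently with probability $\pi$. Suppose, for a contradiction, that a set-keyed structure always makes at most $q<(\beta-\eps)^f$ lookups.

\paragraph{A Restricted Simulation.}
Call a key \emph{large} if it has more than $Kk+j$ elements. Let $Q\subseteq[U]$ have size $f-k$. Call a key $B$ \emph{$Q$-low} if $|B\setminus Q|\le k-j$. For a $k$-set $P\subseteq[U]\setminus Q$, simulate the query $Q\cup P$ for at most $q$ lookups, as follows:
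\begin{itemize}
\item on a large key, answer ``absent'';
\item on any other $Q$-low key, answer from memory;
\item on any remaining key, abort.
\end{itemize}
Let $Y_Q$ be the collection of sets $P$ for which the simulation outputs ``no''. It is determined by $Q$ and the records of the $Q$-low keys. There are at most $2^{O(f)}M^{k-j}$ such keys, and $n^c\le(6M)^{j/2}$. So, over all $Q$ and all memory contents, there are at most $\exp(2^{O(f)}M^{k-j/2})$ possible collections.

For a fixed collection $Y$ of $k$-sets,
\[
\E\,e^{\pi|Y|/2-|Y\cap\cS|}=\big(e^{\pi/2}(1-\pi(1-1/e))\big)^{|Y|}\le1.
\]
Let $\Delta=\frac\pi{20}\binom{U-f+k}k\ge2^{-O(f)}M^k$. By Markov's inequality, $\pi|Y|-2|Y\cap\cS|\ge\Delta$ has probability at most $e^{-\Delta/2}$. By a union bound, with probability greater than $2/3$ we have
\begin{equation}\label{eq:random}
\pi|Y_Q|-2|Y_Q\cap\cS|<\Delta\qquad\text{for every }Q.
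\end{equation}
With probability at least $1/3$ we also have $|\cS|\le\frac32\pi\binom Uk$. Fix a family $\cS$ with both properties, together with its memory.

\paragraph{The Contradiction.}
Choose a uniformly random $f$-set $F\subseteq[U]$ and a uniformly random $k$-set $P\subseteq F$, and put $Q=F\setminus P$. The expected number of members inside $F$ is at most $3/4$. So $F$ contains no member with probability at least $1/4$. Call $F$ \emph{clean} if it contains no stored large key. The probability that $F$ is not clean is at most
\[
n^K\cdot2^{O(f)}M^{-Kk-j}\le2^{O(f)}M^{-j}\le\pi/100.
\]
On a clean query, the simulation agrees with the real run until it aborts. Hence $\Pr[P\in Y_Q\cap\cS]\le\pi/100$.

Now fix a clean $F$ containing no member. A key $B\subseteq F$ that is not large causes an abort only if $|P\cap B|>k-j$. Using $\binom ab\le K^b(K/(K-1))^{a-b}$, the number of such sets $P$ is at most
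\[
\sum_{i<j}\binom{\lfloor Kk+j\rfloor}{k-i}\binom fi\le\lambda^k\Big(\frac K{K-1}\Big)^{2j}\binom f{\le j}.
\]
The real run reads at most $q<(\beta-\eps)^f$ keys. Since $\gamma$ is small and $f\ge1/c$ is large, \eqref{eq:mode} shows that these keys cause an abort for at most half of the $\binom fk$ choices of $P$. For the other choices the simulation outputs ``no''. Therefore $\Pr[P\in Y_Q]\ge\frac12(\frac14-\frac1{100})=0.12$, and
\[
\pi\Pr[P\in Y_Q]-2\Pr[P\in Y_Q\cap\cS]\ge\pi/10.
\]
Given $Q$, the set $P$ is uniform among $\binom{U-f+k}k$ sets. So some $Q$ has $\pi|Y_Q|-2|Y_Q\cap\cS|\ge2\Delta$, contradicting \eqref{eq:random}. This proves Theorem~\ref{thm:lower}.

\begin{thebibliography}{LLPSW26}
\small
\bibitem[ABFR94]{ABFR94} J.~Aspnes, R.~Beigel, M.~Furst and S.~Rudich. The expressive power of voting polynomials. \emph{Combinatorica}, 1994.
\bibitem[AJW25]{AJW25} A.~Andoni, S.~Jiang and O.~Weinstein. A framework for building data structures from communication protocols. STOC 2025. arXiv:2506.20761.
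\bibitem[AN16]{AN16} P.~Afshani and J.~S. Nielsen. Data structure lower bounds for document indexing problems. ICALP 2016.
\bibitem[AWY15]{AWY15} A.~Abboud, R.~Williams and H.~Yu. More applications of the polynomial method to algorithm design. SODA 2015.
\bibitem[BGKL03]{BGKL03} L.~Babai, A.~G\'al, P.~Kimmel and S.~Lokam. Communication complexity of simultaneous messages. \emph{SIAM J. Comput.}, 2003.
\bibitem[Bol65]{Bol65} B.~Bollob\'as. On generalized graphs. \emph{Acta Math. Acad. Sci. Hungar.}, 1965.
\bibitem[CGL04]{CGL04} R.~Cole, L.-A. Gottlieb and M.~Lewenstein. Dictionary matching and indexing with errors and don't cares. STOC 2004.
\bibitem[Cha17]{Cha17} T.~M. Chan. Orthogonal range searching in moderate dimensions: k-d trees and range trees strike back. SoCG 2017.
\bibitem[CIP02]{CIP02} M.~Charikar, P.~Indyk and R.~Panigrahy. New algorithms for subset query, partial match, orthogonal range searching, and related problems. ICALP 2002.
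\bibitem[FLPS16]{FLPS16} F.~V. Fomin, D.~Lokshtanov, F.~Panolan and S.~Saurabh. Efficient computation of representative families with applications in parameterized and exact algorithms. \emph{J. ACM}, 2016.
\bibitem[GGKS26]{GGKS26} K.~Gajulapalli, A.~Golovnev, S.~King and S.~Saraogi. Online orthogonal vectors revisited. arXiv:2605.04798, 2026.
\bibitem[JPP25]{JPP25} Y.~Jiang, M.~Parter and A.~Petruschka. New oracles and labeling schemes for vertex cut queries. arXiv:2501.13596, 2025.
\bibitem[Kos25]{Kos25} E.~Kosinas. An optimal 3-fault-tolerant connectivity oracle. ICALP 2025. arXiv:2504.17937.
\bibitem[KP21]{KP21} Karthik C.~S. and M.~Parter. Deterministic replacement path covering. SODA 2021.
\bibitem[LLPSW26]{LLPSW26} X.~Li, Y.~Long, D.~Pidugu, T.~Saranurak and B.~Wang. Connectivity oracle under vertex failures by shortcutting unbreakable decomposition. arXiv:2605.07168, 2026.
\bibitem[LS22]{LS22} Y.~Long and T.~Saranurak. Near-optimal deterministic vertex-failure connectivity oracles. FOCS 2022.
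\bibitem[LW24]{LW24} Y.~Long and Y.~Wang. Better decremental and fully dynamic sensitivity oracles for subgraph connectivity. ICALP 2024. arXiv:2402.09150.
\bibitem[NI92]{NI92} H.~Nagamochi and T.~Ibaraki. A linear-time algorithm for finding a sparse $k$-connected spanning subgraph of a $k$-connected graph. \emph{Algorithmica}, 1992.
\bibitem[NSS95]{NSS95} M.~Naor, L.~J. Schulman and A.~Srinivasan. Splitters and near-optimal derandomization. FOCS 1995.
\bibitem[PY21]{PY21} S.~Pettie and L.~Yin. The structure of minimum vertex cuts. ICALP 2021.
\bibitem[RT12]{RT12} P.~Raghavendra and N.~Tan. Approximating CSPs with global cardinality constraints using SDP hierarchies. SODA 2012.
\bibitem[Tuz87]{Tuz87} Z.~Tuza. Inequalities for two set systems with prescribed intersections. \emph{Graphs and Combinatorics}, 1987.
\bibitem[Zin03]{Zin03} M.~Zinkevich. Online convex programming and generalized infinitesimal gradient ascent. ICML 2003.
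\end{thebibliography}

\end{document}
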